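\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calP}{\mathcal{P}}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\End}{End}
\renewcommand\Re{\operatorname{Re}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{thmalph}{Theorem}
\renewcommand{\thethmalph}{\Alph{thmalph}}
\numberwithin{equation}{section}

\title[An extension problem for tensor fields]{An extension problem for tensor fields and unitary branching laws for ${\rm O}(1,n+1)$}
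\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Frahm, {\O}rsted and Zhang realized the fractional Branson--Gover operators of order less than two as Dirichlet-to-Neumann maps. We solve the corresponding extension problem for trace-free tensors of every symmetry type and for operators of every positive order. We also find the complete spectral decomposition of the extension operator for the conformally invariant Sobolev norms. This gives the branching law from ${\rm O}(1,n+1)$ to ${\rm O}(1,n)$, with an explicit Plancherel formula, for every irreducible unitary representation outside the unitary principal series. Such formulas were previously known for the representations realized on differential forms.
\end{abstract}

\maketitle

\section*{Introduction}

Caffarelli--Silvestre~\cite{CS07} showed that the fractional Laplacian on $\RR^{n-1}$ is the Dirichlet-to-Neumann map of a degenerate elliptic equation in one more variable. Their equation is invariant under the conformal group of the boundary. This links it to scattering theory~\cite{CG11} and to the restriction of unitary representations from ${\rm O}(1,n+1)$ to ${\rm O}(1,n)$~\cite{MOZ16}. Frahm--{\O}rsted--Zhang~\cite{FOZ19} developed the theory for differential forms. For parameters in the range of the complementary series they solved the Dirichlet problem, exhibited some eigenvalues of the extension operator, proved that the Poisson transform is a multiple of an isometry, and recovered the fractional Branson--Gover operators of order less than two.

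The full spectral decomposition is due to M\"ollers--Oshima~\cite{MO12} for functions and to Weiske~\cite{Wei21} for differential forms. Weiske treats all unitary composition factors of the principal series induced from $\bigwedge^p\CC^n$, using the detailed study of symmetry breaking operators on forms by Kobayashi--Speh~\cite{KS18}. To our knowledge this is the most general result so far for non-tempered representations.

In this paper $\bigwedge^p\CC^n$ is replaced by tensors of arbitrary symmetry type. Our decomposition covers all complementary series, all their endpoints and all discrete series. The Dirichlet problem and the Dirichlet-to-Neumann map are treated without any unitarity assumption, so these results go beyond \cite{FOZ19} for forms as well.

\subsection*{A boundary value problem for tensor fields}

Let $n\geq2$, $\rho=\frac n2$ and $\rho'=\frac{n-1}2$. Fix a partition $\mu=(\mu_1\geq\dots\geq\mu_p>0)$ with $0\leq 2p<n$. Let $(\xi,V)$ be the irreducible unitary representation of ${\rm O}(n)$ on trace-free tensors with Young diagram $\mu$. Under ${\rm O}(n-1)$,
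$$ V=\bigoplus_{\kappa\prec\mu}W_\kappa,\qquad\text{where $\kappa\prec\mu$ means }\mu_1\geq\kappa_1\geq\mu_2\geq\dots\geq\mu_p\geq\kappa_p\geq0. $$
We write $\pr_\kappa$ for the projection onto $W_\kappa$. Let $\mu/\kappa$ be the set of boxes $(i,j)$ with $\kappa_i<j\leq\mu_i$, and put
$$ h_{ij}=\rho-1+j-i,\qquad \omega_\kappa=2\sum_{(i,j)\in\mu/\kappa}h_{ij},\qquad \alpha_\kappa(s)=\prod_{(i,j)\in\mu/\kappa}\frac{h_{ij}-s}{h_{ij}+s}. $$
With $M_{ij}=d\xi(e_ie_j^\top-e_je_i^\top)$, the extension operator on $V$-valued functions on $\RR^n$ is
$$ \Delta_{a,\mu}=x_n^2\Delta+ax_n\partial_n-2x_n\sum_{j=1}^{n-1}M_{jn}\partial_j-\sum_{\kappa\prec\mu}\omega_\kappa\pr_\kappa. $$
For $\mu=(1,\dots,1)$ this is the operator $\Delta_{a,p}$ of \cite{FOZ19}.

The homogeneous Sobolev space $\dot H^s(\RR^n,V)$ is identified with $L^2(\RR^n,V;|\zeta|^{2s}d\zeta)$ by the unitary Fourier transform $u\mapsto\widehat u$. For $s\geq\rho$ we take this as its definition, and read traces and differential equations on the Fourier side (see Sections~\ref{sec:Poisson} and \ref{sec:Uniqueness}). Define
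$$ A_s(rme_n)=r^{2s}\xi(m)\Big(\sum_{\kappa}\alpha_\kappa(s)\pr_\kappa\Big)\xi(m)^{-1}\qquad(r>0,\ m\in{\rm O}(n)), $$
$$ (u,v)_s=\int_{\RR^n}\langle A_s(\zeta)\widehat u(\zeta),\widehat v(\zeta)\rangle\,d\zeta,\qquad \|u\|_s^2=(u,u)_s. $$
This form is positive semidefinite and conformally invariant for $s$ in
$$ U_\mu=(0,\rho-p)\cup\{h_{pj}:j\in\ZZ,\ 1\leq j\leq\mu_p\}\qquad(\mu_0=\infty). $$
For such $s$ let $\calH_{\mu,s}$ be the quotient of $\dot H^s(\RR^n,V)$ by the null space of the form. Put
$$ \Sigma=\begin{cases}\{\kappa\prec\mu\}&\text{if }s<\rho-p,\\ \{\kappa\prec\mu:\kappa_p\geq j\}&\text{if }s=h_{pj},\end{cases} $$
with no condition on $\kappa$ if $p=0$. Finally, let $\Lambda=\{(\kappa,k)\in\Sigma\times\ZZ:0\leq k<s-\frac12\}$ if $2p<n-1$, and $\Lambda=\emptyset$ if $2p=n-1$.

\begin{thmalph}[see Sections~\ref{sec:Plancherel} and \ref{sec:Uniqueness}]\label{thm:A}
Let $a=2-2s$.
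\begin{enumerate}
\item For $s\in U_\mu$ the operator $\Delta_{a,\mu}$, defined on the smooth principal series, is essentially self-adjoint in $\calH_{\mu,s}$. Its point spectrum equals
$$ \{k(k+a-1)-\omega_\kappa:(\kappa,k)\in\Lambda\}. $$
On the orthogonal complement of the eigenvectors its spectrum is absolutely continuous and equals $(-\infty,-\frac14(1-a)^2]$.
\item For every $a<1$ and every $f\in\dot H^{s-\frac12}(\RR^{n-1},W_\mu)$ there is exactly one $u\in\dot H^s(\RR^n,V)$ with
\begin{equation}\label{eq:BVP}
 \Delta_{a,\mu}u=0,\qquad \pr_\mu u|_{\RR^{n-1}}=f.
\end{equation}
\end{enumerate}
\end{thmalph}

For forms, (2) removes the hypothesis $a>2-n+2p$ from \cite{FOZ19}.

\subsection*{The Poisson transforms}

Let $r_x$ be the reflection in $x^\perp$ and set
$$ \Gamma_\mu(z)=\Gamma(z-p)\prod_{i=1}^p(z+\mu_i-i),\qquad c_\kappa(\nu)=\frac{\pi^{\rho'}\Gamma(\nu)}{\Gamma_\mu(\rho'+\nu)}\,\alpha_\kappa(\nu-\tfrac12). $$
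Appending zeros to $\mu$ does not change $\Gamma_\mu$. For $W_\kappa$-valued $f$ and $\nu_k=s-\frac12-k$ define
$$ P_{\kappa,\nu}f(x)=\frac1{c_\kappa(\nu)}\int_{\RR^{n-1}}\frac{|x_n|^{2\nu}}{|x-y|^{2\nu+n-1}}\,\xi(r_{x-y})f(y)\,dy,\qquad Q_{\kappa,k}f=\frac{x_n^k}{k!}P_{\kappa,\nu_k}f. $$
In the cases below, $Q_{\kappa,k}$ extends from those $f$ with $\widehat f\in C_c^\infty(\RR^{n-1}\setminus\{0\})$ to a bounded operator $\dot H^{\nu_k}(\RR^{n-1},W_\kappa)\to\dot H^s(\RR^n,V)$. We write $A'_{\kappa,\nu}$, $\|\cdot\|_\nu$ and $\calH'_{\kappa,\nu}$ for the objects obtained on replacing $(n,\mu)$ by $(n-1,\kappa)$.

\begin{thmalph}[see Sections~\ref{sec:Isometry} and \ref{sec:Uniqueness}]\label{thm:B}
\leavevmode
\begin{enumerate}
\item For every $s>\frac12$ the solution of \eqref{eq:BVP} is $u=Q_{\mu,0}f$.
\item For $s\in U_\mu$ the operators $Q_{\kappa,k}$, $(\kappa,k)\in\Lambda$, have mutually orthogonal ranges, and $\|Q_{\kappa,k}f\|_s^2=b_{\kappa,k}\|f\|_{\nu_k}^2$ with
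$$ b_{\kappa,k}=\frac{2\sqrt\pi\,\Gamma(s-k)\,\Gamma(2s-k)}{k!\,\Gamma(s-k-\frac12)\,\Gamma(2s-2k)}\cdot\frac{\alpha_\kappa(s)}{\alpha_\kappa(s-k)}\prod_{i=1}^p\frac{\rho-s+k+\kappa_i-i}{\rho-s+k+\mu_i-i}>0. $$
\end{enumerate}
\end{thmalph}

On $p$-forms the squared norms used in \cite{FOZ19} are $(\rho-p+s)\|\cdot\|_s^2$ and $(\rho'-p+\nu)\|\cdot\|_\nu^2$. With these factors $b_{\mu,0}$ gives the constant found there.

\subsection*{Branching laws}

Let $G$ be the M\"obius group of $\RR^n$, so that ${\rm O}(1,n+1)\simeq G\times\{\pm1\}$. Let $G'$ be the stabilizer of $\HH^n=\{x_n>0\}$; it is the M\"obius group of $\RR^{n-1}$. The space $\calH_{\mu,s}$ carries an irreducible unitary representation $\Pi_{\mu,s}$ of $G$. Up to a character, every infinite-dimensional irreducible unitary representation outside the unitary principal series is of this form (Fact~\ref{fct:Dual}). Write $\Pi'_{\kappa,\nu}$ for the analogous representations of $G'$, and $\tau_{\kappa,it}$ for its unitary principal series.

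\begin{thmalph}[see Section~\ref{sec:Plancherel}]\label{thm:C}
For every $\mu$ as above and every $s\in U_\mu$,
$$ \Pi_{\mu,s}|_{G'}\simeq\bigoplus_{(\kappa,k)\in\Lambda}\Pi'_{\kappa,s-\frac12-k}\ \oplus\ \bigoplus_{\delta=0,1}\bigoplus_{\kappa\in\Sigma}\int_{(0,\infty)}^\oplus\tau_{\kappa,it}\,dt. $$
The discrete summands are the ranges of the operators $Q_{\kappa,k}$. The continuous part is the closure of $C_c^\infty(\RR^n\setminus\RR^{n-1},V)$, and its Plancherel formula is given in Theorem~\ref{thm:Plancherel}.
\end{thmalph}

The reflection $r_{e_n}$ acts by $(-1)^{k+|\mu|-|\kappa|}$ on the discrete summands and by $(-1)^\delta$ on the integrals. Thus Theorem~\ref{thm:C} also gives the restriction to $G'\times\langle r_{e_n}\rangle\simeq{\rm O}(1,n)$. For $\mu=(1,\dots,1)$ and $\mu=\emptyset$ it recovers the decompositions in \cite{MO12,Wei21}. A unitary principal series restricts to two copies of an $L^2$-space on $\HH^n$, so that case is covered by \cite{Cam97}.

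\subsection*{Fractional operators of arbitrary order}

Let $L'_{\mu,\nu}$ be the conformally covariant operator of order $2\nu$ on $\RR^{n-1}$ with symbol $A'_{\mu,\nu}$. On $p$-forms
$$ (\rho'-p+\nu)L'_{\mu,\nu}=(\rho'-p+\nu)(\delta d)^\nu+(\rho'-p-\nu)(d\delta)^\nu, $$
which for integer $\nu$ is the operator of Branson--Gover~\cite{BG05}. Up to a twist by the determinant, every irreducible representation of ${\rm O}(n-1)$ is one of the $W_\mu$.

\begin{thmalph}[see Section~\ref{sec:DtoN}]\label{thm:D}
Let $\nu>0$, $a=1-2\nu$, and let $N>\nu$ be an integer. If $f\in\dot H^\nu(\RR^{n-1},W_\mu)$ and $u$ solves \eqref{eq:BVP}, then in $\dot H^{-\nu}(\RR^{n-1},W_\mu)$
$$ L'_{\mu,\nu}f=\frac{4^\nu\,\Gamma(\nu)}{(-2)^N\Gamma(N-\nu)}\lim_{x_n\searrow0}x_n^{2N-2\nu}\big(x_n^{-1}\partial_n\big)^N\pr_\mu u(\cdot,x_n). $$
\end{thmalph}

The constant does not depend on $n$ or $\mu$. For functions, iterated derivatives of this kind were used by Chang--Gonz\'alez~\cite{CG11}. For related results on forms of integer order see Aubry--Guillarmou~\cite{AG11}. For spinors, which we do not treat, see Maalaoui~\cite{Maa25}.

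\subsection*{Methods}

As in \cite{FOZ19,MOZ16}, we view $\Delta_{a,\mu}$ as a Casimir operator and obtain discrete components from Sobolev traces; the latter idea also appears in \cite{SV11}. As in \cite{Wei21}, the continuous part comes from the Plancherel theorem on $\HH^n$. However, we do not continue the Plancherel formula analytically, and we need no classification of symmetry breaking operators. A matrix-valued Rodrigues formula shows that the $Q_{\kappa,k}$ orthogonalize the normal derivatives along $\RR^{n-1}$. On the orthogonal complement, integration over horospheres reduces $A_s$ to a one-dimensional fractional Laplacian.

\subsection*{Structure of the paper}

Section~\ref{sec:Reps} constructs the representations $\Pi_{\mu,s}$. Section~\ref{sec:Poisson} computes the Fourier transform of the Poisson transforms, and Section~\ref{sec:Isometry} their norms. The branching law is proved in Section~\ref{sec:Plancherel}. Sections~\ref{sec:Uniqueness} and \ref{sec:DtoN} treat the Dirichlet problem and its Dirichlet-to-Neumann map. Appendix~\ref{sec:Constant} evaluates the integral behind $c_\kappa(\nu)$.

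\section{Action of the conformal group on tensor fields}\label{sec:Reps}

\subsection{Principal series representations}

For $g\in G$ write $Dg(x)=|g'(x)|\,m(g,x)$ with $m(g,x)\in{\rm O}(n)$. For $\lambda\in\CC$ put
$$ \pi_\lambda(g^{-1})u(x)=|g'(x)|^{\lambda+\rho}\,\xi(m(g,x))^{-1}u(gx). $$
The smooth principal series $I_\lambda$ consists of those $u\in C^\infty(\RR^n,V)$ all of whose translates extend smoothly to $\RR^n$. It is the space of smooth sections of a vector bundle on $S^n=\RR^n\cup\{\infty\}$. It contains the Schwartz functions, and its elements are $O(|x|^{-2\Re\lambda-n})$. In the same way $G'$ acts by $\tau_{\kappa,\nu}$ on a space $J_{\kappa,\nu}\subseteq C^\infty(\RR^{n-1},W_\kappa)$.

For $g\in G'$ we have $(gx)_n=|g'(x)|x_n$. Hence multiplication by $x_n^z$ on $\HH^n$ intertwines $\pi_\lambda|_{G'}$ and $\pi_{\lambda-z}|_{G'}$, and for $z\in\ZZ_{\geq0}$ it does so on all of $\RR^n$. The reflection $r_{e_n}$ commutes with $G'$, and $\xi(r_{e_n})=(-1)^{|\mu|-|\kappa|}$ on $W_\kappa$.

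\subsection{The Casimir operator}

Let $C$ be the Casimir element of $G'$ and $\Omega=-\sum_{i<j<n}M_{ij}^2$. The computation in \cite[Appendix A]{FOZ19} is carried out for arbitrary $\xi$ and gives
$$ d\pi_\lambda(C)=x_n^2\Delta+2(\lambda+1)x_n\partial_n-2x_n\sum_{j<n}M_{jn}\partial_j+\Omega+(\lambda+\tfrac12)^2-\rho'^2. $$
On $W_\kappa$ the operator $\Omega$ is the scalar $\Omega_\kappa=\sum_i\kappa_i(\kappa_i+n-1-2i)$, and $d\tau_{\kappa,\nu}(C)=\nu^2-\rho'^2+\Omega_\kappa$. Adding a box $(i,j)$ to $\kappa$ increases $\Omega_\kappa$ by $2h_{ij}$. Thus $C_s=C+\rho'^2-\Omega_\mu-(s-\frac12)^2$ satisfies
\begin{equation}\label{eq:Casimir}
 d\pi_{-s}(C_s)=\Delta_{2-2s,\mu},\qquad d\tau_{\kappa,\nu}(C_s)=\nu^2-(s-\tfrac12)^2-\omega_\kappa.
\end{equation}
In a unitary representation of $G'$, the element $C$ is essentially self-adjoint on every dense $G'$-invariant space of smooth vectors (see \cite[Theorem 4.4.4.3]{War72} and \cite{Pou72}).

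\subsection{Knapp--Stein intertwining operators}

Let $\calK_\lambda(x)=|x|^{2\lambda-n}\xi(r_x)$. Checking on similarities and on the inversion, one finds
\begin{equation}\label{eq:Cov}
 \calK_\lambda(gx-gy)=\big(|g'(x)||g'(y)|\big)^{\lambda-\rho}\,\xi(m(g,x))\,\calK_\lambda(x-y)\,\xi(m(g,y))^{-1}.
\end{equation}
Convolution with $\calK_\lambda$ is the Knapp--Stein operator $T_\lambda:I_\lambda\to I_{-\lambda}$. It converges for $\Re\lambda>0$ and continues meromorphically~\cite{KS71}. From $r_x\partial_jr_x=2|x|^{-2}(xe_j^\top-e_jx^\top)$ we obtain
\begin{equation}\label{eq:DK}
 \partial_j\calK_\lambda=\sum_{i=1}^nx_i\calK_{\lambda-1}\big((2\lambda-n)\delta_{ij}+2M_{ij}\big).
\end{equation}

The next result will also be applied on $\RR^{n-1}$, so we allow $2p=n$ in it. In that case only the $\kappa\prec\mu$ with $\kappa_p\leq1$ occur in $V$, and the definitions are otherwise unchanged.

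\begin{proposition}\label{prop:FT}
Let $2p\leq n$.
\begin{enumerate}
\item For $\Re\nu>0$ we have $\int_{\RR^{n-1}}\calK_{\frac12-\nu}(y,1)\,dy=\sum_\kappa c_\kappa(\nu)\pr_\kappa$.
\item As meromorphic families of tempered distributions,
$$ \int_{\RR^n}\calK_\lambda(x)e^{-ix\cdot\zeta}\,dx=\gamma(\lambda)A_{-\lambda}(\zeta),\qquad\gamma(\lambda)=\frac{4^\lambda\pi^\rho\,\Gamma(\lambda)}{\Gamma_\mu(\rho-\lambda)}. $$
\end{enumerate}
\end{proposition}

We claim no novelty here. The integral in (1) is a Harish-Chandra $c$-function, cf.~\cite{EKM99}, and versions of (2) appear in \cite{FO17,KKS18,Sch24}. We give a proof because the exact constants are needed.

\begin{proof}
Part (1) is proved in Appendix~\ref{sec:Constant}. Central projection shows that
\begin{equation}\label{eq:Sphere}
 \int_{\RR^{n-1}}\calK_{\frac12-\nu}(y,1)\,dy=\frac12\int_{S^{n-1}}|\theta_n|^{2\nu-1}\xi(r_\theta)\,d\theta.
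\end{equation}
For $0<\Re\lambda<\frac12$, polar coordinates and the Fourier transform of $|r|^{2\lambda-1}$ on $\RR$ turn the left side of (2) into
$$ \frac{4^\lambda\sqrt\pi\,\Gamma(\lambda)}{\Gamma(\frac12-\lambda)}\cdot\frac12\int_{S^{n-1}}|\theta\cdot\zeta|^{-2\lambda}\xi(r_\theta)\,d\theta. $$
Now use rotation covariance and (1) with $\nu=\frac12-\lambda$, and continue in $\lambda$. (In dimension one, $p=0$ and (2) is the classical formula just used.)
\end{proof}

Put $L_s=\gamma(-s)^{-1}T_{-s}:I_{-s}\to I_s$. On $C_c^\infty(\RR^n,V)$ this is the Fourier multiplier $A_s$, which is holomorphic for $\Re s>0$. Therefore $L_s$ has no pole with $\Re s>0$. Indeed, its leading Laurent coefficient would be an intertwining operator vanishing on $C_c^\infty(\RR^n,V)$, whose translates span $I_{-s}$. For generic imaginary $s$ the operators $L_{\pm s}$ are $L^2$-bounded, and $A_sA_{-s}=\id$. By analytic continuation,
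\begin{equation}\label{eq:LT}
 L_sT_s=\gamma(s)\id.
\end{equation}

\subsection{Unitary representations and homogeneous Sobolev spaces}

Let $s\in U_\mu$. If $\kappa\in\Sigma$, every box of $\mu/\kappa$ has $h_{il}>s$. If $\kappa\notin\Sigma$, then $s=h_{pj}$ with $(p,j)\in\mu/\kappa$. Hence
\begin{equation}\label{eq:Pos}
 \alpha_\kappa(z)>0\quad(\kappa\in\Sigma,\ -s\leq z\leq s),\qquad\alpha_\kappa(s)=0\quad(\kappa\notin\Sigma).
\end{equation}
The eigenvalues of $|\zeta|^{-2s}A_s(\zeta)$ are constant, so $\calH_{\mu,s}$ is a Hilbert space. For each $x_0$ the space $C_c^\infty(\RR^n\setminus\{x_0\},V)$ is dense in $\dot H^s$, because no non-zero polynomial lies in $L^2(|\zeta|^{-2s}d\zeta)$.

\begin{proposition}\label{prop:Unitary}
For $s\in U_\mu$ the natural map $C_c^\infty(\RR^n,V)\to\calH_{\mu,s}$ extends to a continuous map $I_{-s}\to\calH_{\mu,s}$ which intertwines $\pi_{-s}$ with a unitary representation $\Pi_{\mu,s}$.
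\end{proposition}

\begin{proof}
The form $B(u,v)=\int\langle L_su,v\rangle\,dx$ on $I_{-s}$ is $G$-invariant and equals $(u,v)_s$ on $C_c^\infty(\RR^n,V)$. Any two small caps of $S^n$ can be rotated simultaneously into $\RR^n$. A partition of unity therefore shows that $B$ is Hermitian and continuous for the norm of $H^s(S^n)$. It suffices to prove that $\ker L_s+C_c^\infty(\RR^n,V)$ is dense in $I_{-s}$ for this norm. For then $B\geq0$, and the associated Hilbert space is $\calH_{\mu,s}$.

If a smooth section vanishes to order $l\geq0$ at $\infty$, cutting it off in an $\varepsilon$-neighbourhood of $\infty$ changes it by $O(\varepsilon^{l+\rho-s})$ in $H^s(S^n)$. This settles the case $s<\rho$. For $s\geq\rho$ it remains to show that $\ker L_s$ maps onto the $d$-jets at $\infty$ for all $d\leq s-\rho$.

Here $s=h_{pj}$, so $\gamma(s)=0$, and $\ker L_s\neq0$ by \eqref{eq:LT}. Since $\ker L_s$ is $G$-invariant and $V$ is irreducible, the claim holds for $d=0$. Suppose it first fails at some $d$ with $1\leq d\leq s-\rho$. The cokernel is then a quotient of the space $S^d\CC^n\otimes V$ of $d$-jets with vanishing $(d-1)$-jet. The unipotent radical of the stabilizer of $\infty$ acts trivially on this space. Frobenius reciprocity gives a non-zero $G$-map from $I_{-s}$ to a principal series with parameter $d-s$. Comparing infinitesimal characters, we get $s-d=\mu_i+\rho-i$ for some $1\leq i\leq\rho$, where $\mu_i=0$ for $i>p$. But $\rho\leq s-d<s$, whereas $\mu_i+\rho-i$ is greater than $s$ for $i\leq p$ and less than $\rho$ for $i>p$. This is a contradiction.
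\end{proof}

The proof identifies $\Pi_{\mu,s}$ with the completion of $I_{-s}/\ker L_s$. In these terms the known classification reads as follows. We use it only to interpret Theorem~\ref{thm:C}.

\begin{fact}[{see \cite{Hir62}, \cite{KS71} and \cite[VI.4]{BW00}}]\label{fct:Dual}
For $0<s<\rho-p$ the module $I_{-s}$ is irreducible. For $s=h_{pj}\in U_\mu$ it has length two and the infinitesimal character of the finite-dimensional representation with highest weight $(\mu_1-1,\dots,\mu_p-1,j-1,0,\dots,0)$. Up to a character, every irreducible unitary representation of $G$ is trivial, a summand of a unitary principal series, or the completion of the irreducible quotient of one of these modules.
\end{fact}

\section{Traces and Poisson transforms}\label{sec:Poisson}

\subsection{The Fourier transform of the Poisson transform}

Assume $\Re\nu>0$ and $c_\kappa(\nu)\neq0$. For $f\in J_{\kappa,-\nu}$ a substitution gives
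\begin{equation}\label{eq:Approx}
 P_{\kappa,\nu}f(x)=c_\kappa(\nu)^{-1}\int_{\RR^{n-1}}\calK_{\frac12-\nu}(y,1)f(x'-x_ny)\,dy.
\end{equation}
By Proposition~\ref{prop:FT} and dominated convergence, $P_{\kappa,\nu}f(x)\to f(x')$ as $x_n\to0$. By \eqref{eq:Cov}, $P_{\kappa,\nu}$ intertwines $\tau_{\kappa,-\nu}$ with $\pi_{-\nu-\frac12}|_{G'}$. For Schwartz $f$ the Fourier transform of \eqref{eq:Approx} in $x'$ is $c_\kappa(\nu)^{-1}\Psi_\nu(x_n\zeta')\widehat f(\zeta')$, where
$$ \Psi_\nu(\eta)=\int_{\RR^{n-1}}\calK_{\frac12-\nu}(y,1)e^{-iy\cdot\eta}\,dy. $$
Let $T'_{\kappa,\nu}$ and $\gamma'_\kappa(\nu)$ be the analogues of $T_\lambda$ and $\gamma(\lambda)$ for $(n-1,\kappa)$. For $\zeta'\neq0$ define $E_{\kappa,\nu}(\zeta):W_\kappa\to V$ by
\begin{gather*}
 E_{\kappa,\nu}(\zeta)=\beta_\kappa(\nu)\,A_{-\nu-\frac12}(\zeta)\,A'_{\kappa,\nu}(\zeta'),\\
 \beta_\kappa(\nu)=\frac{\gamma(\nu+\frac12)}{\gamma'_\kappa(\nu)}=\frac{2\sqrt\pi\,\Gamma(\nu+\frac12)}{\Gamma(\nu)}\prod_{i=1}^p\frac{\rho'-\nu+\kappa_i-i}{\rho'-\nu+\mu_i-i}.
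\end{gather*}

\begin{theorem}\label{thm:FTP}
On $\{\Re\nu>0,\ c_\kappa(\nu)\neq0\}$ the family $E_{\kappa,\nu}$ is holomorphic in $\nu$, and
\begin{gather}
 c_\kappa(\nu)^{-1}\Psi_\nu(x_n\zeta')|_{W_\kappa}=\frac1{2\pi}\int_\RR e^{ix_n\zeta_n}E_{\kappa,\nu}(\zeta)\,d\zeta_n,\label{eq:PsiE}\\
 \|\partial_{\zeta_n}^kE_{\kappa,\nu}(\zeta)\|\leq C_{k,\nu}|\zeta'|^{2\Re\nu}|\zeta|^{-2\Re\nu-1-k}\qquad(k\geq0).\label{eq:EstE}
\end{gather}
In particular $\widehat{P_{\kappa,\nu}f}(\zeta)=(2\pi)^{-\frac12}E_{\kappa,\nu}(\zeta)\widehat f(\zeta')$ for Schwartz $f$.
\end{theorem}

\begin{proof}
For $\phi\in J_{\kappa,\nu}$ put $S\phi(x)=\int_{\RR^{n-1}}\calK_{\nu+\frac12}(x-y)\phi(y)\,dy$. By \eqref{eq:Cov}, both $S$ and $P_{\kappa,\nu}T'_{\kappa,\nu}$ intertwine $\tau_{\kappa,\nu}$ with the action $\pi_{-\nu-\frac12}$ on functions on $\HH^n$. Such a map is determined by evaluation at $e_n$. This evaluation is a continuous $K'$-map $C^\infty(K'\times_{{\rm O}(n-1)}W_\kappa)\to V$, where $K'\simeq{\rm O}(n)$ is the stabilizer of $e_n$. It is unique up to a scalar, since $W_\kappa$ occurs once in $V$. Both operators have the boundary value $T'_{\kappa,\nu}\phi$, so they agree on $\HH^n$. By reflection they also agree on the lower half space.

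Now take $\widehat\phi\in C_c^\infty(\RR^{n-1}\setminus\{0\},W_\kappa)$ and $\nu$ generic. Proposition~\ref{prop:FT} gives
$$ \widehat{S\phi}=(2\pi)^{-\frac12}\gamma(\nu+\tfrac12)A_{-\nu-\frac12}\widehat\phi,\qquad\widehat{T'_{\kappa,\nu}\phi}=\gamma'_\kappa(\nu)(A'_{\kappa,\nu})^{-1}\widehat\phi. $$
This proves \eqref{eq:PsiE} for generic $\nu$.

The function $|\zeta|^{2\nu+1}|\zeta'|^{-2\nu}E_{\kappa,\nu}(\zeta)$ is meromorphic in $\nu$ with values in a fixed finite-dimensional space of functions of $\zeta$. This space is spanned by products of a smooth function of $\zeta/|\zeta|$ and a smooth function of $\zeta'/|\zeta'|$. Suppose there were a pole in the stated region. The left side of \eqref{eq:PsiE} is holomorphic there, so the leading Laurent coefficient of $E_{\kappa,\nu}$ would be integrable in $\zeta_n$ with vanishing Fourier transform. Hence there is no pole, and \eqref{eq:PsiE} holds throughout. The same description gives \eqref{eq:EstE}.
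\end{proof}

\subsection{Normal derivatives}

Let $0\leq k<s-\frac12$. The trace $R_ku=\partial_n^ku|_{\RR^{n-1}}$ is defined by
$$ \widehat{R_ku}(\zeta')=(2\pi)^{-\frac12}\int_\RR(i\zeta_n)^k\widehat u(\zeta)\,d\zeta_n. $$
By the Cauchy--Schwarz inequality it is bounded from $\dot H^s(\RR^n,V)$ to $\dot H^{\nu_k}(\RR^{n-1},V)$. If $c_\kappa(\nu_k)\neq0$, then Theorem~\ref{thm:FTP} gives
\begin{equation}\label{eq:Qhat}
 \widehat{Q_{\kappa,k}f}(\zeta)=(2\pi)^{-\frac12}\frac{i^k}{k!}\,\partial_{\zeta_n}^kE_{\kappa,\nu_k}(\zeta)\,\widehat f(\zeta')
\end{equation}
for $\widehat f\in C_c^\infty(\RR^{n-1}\setminus\{0\},W_\kappa)$. By \eqref{eq:EstE},
$$ \int_\RR|\zeta|^{2s}\|\partial_{\zeta_n}^kE_{\kappa,\nu_k}\|^2\,d\zeta_n\leq C|\zeta'|^{4\nu_k}\int_\RR|\zeta|^{-2\nu_k-1}\,d\zeta_n=C'|\zeta'|^{2\nu_k}. $$
So \eqref{eq:Qhat} defines a bounded operator $\dot H^{\nu_k}\to\dot H^s$. At $x_n=0$, \eqref{eq:PsiE} reads $\int E_{\kappa,\nu}\,d\zeta_n=2\pi\id_{W_\kappa}$. Integration by parts, with no boundary terms by \eqref{eq:EstE}, now yields
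\begin{equation}\label{eq:RQ}
 R_lQ_{\kappa,k}f=0\quad(l<k),\qquad R_kQ_{\kappa,k}f=f.
\end{equation}

\section{Isometry}\label{sec:Isometry}

\subsection{A Rodrigues formula}

\begin{lemma}\label{lem:Rodrigues}
For generic $s\in\CC$ the function $A_s\,\partial_{\zeta_n}^kA_{k-s}$ is a homogeneous polynomial of degree $k$ in $\zeta$. The coefficient of $\zeta_n^k$ is
$$ (-1)^k\frac{\Gamma(2s-k)}{\Gamma(2s-2k)}\sum_\kappa\frac{\alpha_\kappa(s)}{\alpha_\kappa(s-k)}\pr_\kappa. $$
\end{lemma}

\begin{proof}
Let $\calP_d$ be the space of $\End(V)$-valued homogeneous polynomials of degree $d$. The Fourier transform of \eqref{eq:DK} is
$$ \gamma(\lambda)\,\zeta_jA_{-\lambda}=\gamma(\lambda-1)\sum_i(\partial_{\zeta_i}A_{1-\lambda})\big((2\lambda-n)\delta_{ij}+2M_{ij}\big). $$
The block matrix on the right is invertible for all but finitely many $\lambda$. Hence $\partial_{\zeta_i}A_{1-\lambda}\in A_{-\lambda}\calP_1$ for generic $\lambda$, and Euler's identity gives $A_{1-\lambda}\in A_{-\lambda}\calP_2$. It follows that
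$$ \partial_{\zeta_n}(A_{1-\lambda}\calP_d)\subseteq A_{-\lambda}\calP_{d+1}. $$
Applying this $k$ times shows $\partial_{\zeta_n}^kA_{k-s}\in A_{-s}\calP_k$. To find the coefficient, restrict to $\zeta=\zeta_ne_n$ with $\zeta_n>0$, where $A_z=\zeta_n^{2z}\sum_\kappa\alpha_\kappa(z)\pr_\kappa$.
\end{proof}

\subsection{Norms of the Poisson transforms}

Let $s\in U_\mu$, $\kappa\in\Sigma$ and $0\leq k<s-\frac12$; the case $2p=n-1$ is allowed. By \eqref{eq:Pos} we have $c_\kappa(\nu_k)>0$, so $Q_{\kappa,k}$ is defined. Moreover $\rho-s+\kappa_i-i>0$ for $1\leq i\leq p$, so $0<b_{\kappa,k}<\infty$.

\begin{proposition}\label{prop:Pairing}
If $u\in\dot H^s(\RR^n,V)$ and $R_lu=0$ for all $l<k$, then
$$ (u,Q_{\kappa,k}f)_s=b_{\kappa,k}\,(\pr_\kappa R_ku,f)_{\nu_k}\qquad\text{for all }f\in\dot H^{\nu_k}(\RR^{n-1},W_\kappa). $$
\end{proposition}

\begin{proof}
We have $E_{\kappa,\nu_k}=\beta_\kappa(\nu_k)A_{k-s}A'_{\kappa,\nu_k}$. For generic $s$, Lemma~\ref{lem:Rodrigues} therefore gives
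$$ \frac{i^k}{k!}A_s(\zeta)\,\partial_{\zeta_n}^kE_{\kappa,\nu_k}(\zeta)=b_{\kappa,k}(-i\zeta_n)^kA'_{\kappa,\nu_k}(\zeta')+(\text{a polynomial in $\zeta_n$ of degree}<k). $$
The left side and the leading term are holomorphic near the given $s$, so the identity holds there too. Insert it into $(u,Q_{\kappa,k}f)_s=\int\langle\widehat u,A_s\widehat{Q_{\kappa,k}f}\rangle\,d\zeta$ and integrate first over $\zeta_n$. The terms of degree less than $k$ vanish by the assumption on $u$, and the leading term gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}~(2)]
Apply Proposition~\ref{prop:Pairing} to $u=Q_{\kappa',k'}f'$ with $k'\geq k$ and use \eqref{eq:RQ}.
\end{proof}

\begin{lemma}\label{lem:Equiv}
If $2p=n-1$, the range of $Q_{\kappa,k}$ consists of null vectors. If $2p<n-1$, then $b_{\kappa,k}^{-1/2}Q_{\kappa,k}$ induces an isometry $\calH'_{\kappa,\nu_k}\to\calH_{\mu,s}$ which intertwines $\Pi'_{\kappa,\nu_k}$ and $\Pi_{\mu,s}|_{G'}$.
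\end{lemma}

\begin{proof}
In both cases $\|Q_{\kappa,k}f\|_s^2=b_{\kappa,k}\|f\|_{\nu_k}^2$ by Proposition~\ref{prop:Pairing}. Write $h'_{il}=\rho'-1+l-i$. If $s=h_{pj}$, then $\nu_k=h'_{p,j-k}$.

Let $2p=n-1$. Then $k<s-\frac12$ forces $s=h_{pj}$ with $2\leq j-k\leq\kappa_p$. Every ${\rm O}(n-2)$-type $\sigma$ of $W_\kappa$ has $\sigma_p\leq1$, so $(p,j-k)\in\kappa/\sigma$. Hence $A'_{\kappa,\nu_k}=0$, which proves the first claim.

Let $2p<n-1$. Either $0<\nu_k<\rho'-p$, or $\nu_k=h'_{p,j-k}$ with $1\leq j-k\leq\kappa_p$. So Proposition~\ref{prop:Unitary} applies to $(n-1,\kappa,\nu_k)$, and only equivariance remains to be shown. Let $u$ and $f$ be smooth with compact support. Both $x_n^kL_su$ and $E_{\kappa,\nu_k}\widehat f$ are integrable on $\RR^n$. Fubini's theorem and integration by parts in $\zeta_n$ give
$$ (u,Q_{\kappa,k}f)_s=\frac1{k!}\int_{\RR^n}\langle L_su,\,x_n^kP_{\kappa,\nu_k}f\rangle\,dx. $$
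Under $G'$ the two entries of the integrand transform by $\pi_s$ and $\pi_{-s}$. Therefore
$$ (\pi_{-s}(g)u,\,Q_{\kappa,k}\tau_{\kappa,-\nu_k}(g)f)_s=(u,Q_{\kappa,k}f)_s $$
whenever $g\in G'$ and the supports of $u$ and $f$ avoid $g^{-1}\infty$. For fixed $g$ such $u$ and $f$ are dense.
\end{proof}

\section{The Plancherel formula}\label{sec:Plancherel}

Let $s\in U_\mu$, and let $\calH^\circ$ be the closure of the image of $C_c^\infty(\RR^n\setminus\RR^{n-1},V)$ in $\calH_{\mu,s}$.

\subsection{Completeness of the Poisson transforms}

\begin{proposition}\label{prop:Complete}
There is an orthogonal decomposition $\calH_{\mu,s}=\calH^\circ\oplus\bigoplus_{(\kappa,k)\in\Lambda}\im Q_{\kappa,k}$.
\end{proposition}

\begin{proof}
The summands are closed by Lemma~\ref{lem:Equiv} and orthogonal by Proposition~\ref{prop:Pairing}. Let $u\in\dot H^s$ be orthogonal to all of them. By Lemma~\ref{lem:Equiv}, $u$ is then orthogonal to $\im Q_{\kappa,k}$ for all $\kappa\in\Sigma$ and $k<s-\frac12$, also when $2p=n-1$. We must show that $X=A_s\widehat u$ vanishes.

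We have $X\in L^2(|\zeta|^{-2s}d\zeta)$. Its inverse Fourier transform is a tempered distribution supported in $\RR^{n-1}$, and so is annihilated by a power of $x_n$. Thus $X(\zeta)=\sum_l\zeta_n^lX_l(\zeta')$ is a polynomial in $\zeta_n$. Square integrability allows only $l<s-\frac12$.

Suppose $X\neq0$, and let $k$ be maximal with $X_k\neq0$. The vector $X(\zeta)$ lies in the range of $A_s(\zeta)$, and the projection onto this range depends continuously on $\zeta/|\zeta|$. Letting $\zeta_n\to\infty$, we see that $X_k(\zeta')\in\bigoplus_{\kappa\in\Sigma}W_\kappa$ almost everywhere. On the other hand, \eqref{eq:RQ} gives
$$ 0=(u,Q_{\kappa,k}f)_s=\int_{\RR^n}\langle X,\widehat{Q_{\kappa,k}f}\rangle\,d\zeta=i^k\sqrt{2\pi}\int_{\RR^{n-1}}\langle X_k,\widehat f\rangle\,d\zeta' $$
for all $\kappa\in\Sigma$ and $f\in\dot H^{\nu_k}(\RR^{n-1},W_\kappa)$. So $X_k=0$, a contradiction.
\end{proof}

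\subsection{The continuous part}

The group $G'$ acts unitarily by $\pi_0$ on $L^2(\HH^n,V;dx)$. Multiplication by $x_n^\rho$ identifies this space with the $L^2$-sections of $G'\times_{K'}V$. The Helgason Fourier transform then takes the form
\begin{equation}\label{eq:Helgason}
 \calF_{\kappa,t}F(g)=\pr_\kappa\int_{\HH^n}x_n^{-\frac12+it}\,\pi_0(g^{-1})F(x)\,dx\qquad(g\in G').
\end{equation}
As a function of $g$, this is a vector in $\tau_{\kappa,it}$, realized by induction from the stabilizer of $\infty$ and normed in $L^2(K')$.

\begin{fact}[see \cite{Cam97}]\label{fct:Camporesi}
The representations $\tau_{\kappa,it}$ with $\kappa\prec\mu$ and $t>0$ are irreducible and pairwise inequivalent. The transform \eqref{eq:Helgason} extends from $C_c^\infty(\HH^n,V)$ to a unitary equivalence
$$ L^2(\HH^n,V;dx)\to\bigoplus_{\kappa\prec\mu}\int_{(0,\infty)}^\oplus\tau_{\kappa,it}\,d\sigma_\kappa(t), $$
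where the Plancherel measure $d\sigma_\kappa$ is a positive multiple of $|\Gamma_\kappa(\rho'+it)/\Gamma(it)|^2\,dt$.
\end{fact}

No discrete series occurs, since its $K'$-types have $\frac n2$ non-zero rows. In \cite{Cam97} the group is connected. Passing to $G'$ only joins the two ${\rm SO}(n-1)$-summands of $W_\kappa$ when $\kappa$ has $\rho'$ non-zero rows.

For $\epsilon\in\{0,1\}$ and $t>0$ put
$$ w_\epsilon(t)=4^s\left|\frac{\Gamma\big(\frac12(\frac12+\epsilon+s+it)\big)}{\Gamma\big(\frac12(\frac12+\epsilon-s+it)\big)}\right|^2>0. $$

\begin{theorem}\label{thm:Plancherel}
Let $u\in C_c^\infty(\RR^n\setminus\RR^{n-1},V)$ satisfy $\pi_{-s}(r_{e_n})u=(-1)^\delta u$. Then
$$ \|u\|_s^2=2\sum_{\kappa\in\Sigma}\alpha_\kappa(s)\int_0^\infty w_{\epsilon(\kappa)}(t)\,\big\|\calF_{\kappa,t}(x_n^{-s}u)\big\|^2\,d\sigma_\kappa(t), $$
where $\epsilon(\kappa)\equiv\delta+|\mu|-|\kappa|\pmod 2$.
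\end{theorem}

\begin{proof}
By symmetry, $\|u\|_s^2=2\int_{\HH^n}\langle F,x_n^{-s}u\rangle\,dx$ with $F=x_n^sL_su$. Since $L_su\in I_s$,
$$ |\pi_0(g^{-1})F(x)|\leq Cx_n^s(1+|x|)^{-n-2s}\qquad\text{uniformly in }g\in K'. $$
Thus $F\in L^2$. Truncation and dominated convergence show that its $L^2$-transform is given by the integral \eqref{eq:Helgason}. By Fact~\ref{fct:Camporesi} and \eqref{eq:Pos} it now suffices to prove, with $\epsilon=\epsilon(\kappa)$,
\begin{equation}\label{eq:FE}
 \calF_{\kappa,t}(x_n^sL_su)=\alpha_\kappa(s)\,w_\epsilon(t)\,\calF_{\kappa,t}(x_n^{-s}u).
\end{equation}
The hypotheses on $u$ are $G'$-invariant, so we need only check this at $g=1$.

Let $\phi(x_n)=\pr_\kappa\int u(x',x_n)\,dx'$. This function lies in $C_c^\infty(\RR\setminus\{0\},W_\kappa)$ and has parity $(-1)^\epsilon$. Integrating over $x'$ amounts to setting $\zeta'=0$. Hence
$$ \pr_\kappa\int_{\RR^{n-1}}L_su(x',x_n)\,dx'=\alpha_\kappa(s)\psi(x_n),\qquad\text{where }\widehat\psi=|\zeta_n|^{2s}\widehat\phi. $$
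Write $Z(\chi,z)=\int_0^\infty x^{z-1}\chi(x)\,dx$. If $\chi$ has parity $(-1)^\epsilon$ and $\chi,\widehat\chi\in L^1(\RR)$, the classical functional equation states that
$$ Z(\widehat\chi,z)=(-i)^\epsilon g_\epsilon(z)Z(\chi,1-z),\qquad g_\epsilon(z)=2^{z-\frac12}\frac{\Gamma(\frac{z+\epsilon}2)}{\Gamma(\frac{1-z+\epsilon}2)}\qquad(0<\Re z<1). $$
For $\chi=\phi$ it extends to $\Re z>0$, since $Z(\phi,\cdot)$ is entire. Applying it to $\widehat\psi$ and then to $\phi$ gives
$$ Z(\psi,z)=i^\epsilon g_\epsilon(z)Z(\widehat\phi,1-z+2s)=g_\epsilon(z)g_\epsilon(1-z+2s)Z(\phi,z-2s). $$
As $\psi=O(|x|^{-1-2s})$, this identity extends to $0<\Re z<1+2s$. At $z=s+\frac12+it$ the factor is $|g_\epsilon(z)|^2=w_\epsilon(t)$, which proves \eqref{eq:FE}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
By Lemma~\ref{lem:Equiv} and Proposition~\ref{prop:Complete} it remains to decompose $\calH^\circ$. Fix $\delta$. By Theorem~\ref{thm:Plancherel} the map
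$$ u\mapsto\Big(\big(2\alpha_\kappa(s)w_{\epsilon(\kappa)}(t)\big)^{\frac12}\calF_{\kappa,t}(x_n^{-s}u)\Big)_{\kappa\in\Sigma,\,t>0} $$
extends to a $G'$-equivariant isometry from the $(-1)^\delta$-eigenspace of $r_{e_n}$ in $\calH^\circ$ into $\bigoplus_{\kappa\in\Sigma}\int^\oplus\tau_{\kappa,it}\,d\sigma_\kappa$. The target is multiplicity free. So the range consists of all fields that vanish on some measurable set of pairs $(\kappa,t)$. The weights are positive, and $x_n^{-s}u|_{\HH^n}$ runs through $C_c^\infty(\HH^n,V)$. By Fact~\ref{fct:Camporesi} the set has measure zero, and the isometry is onto.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}~(1)]
The image of $I_{-s}$ is a dense invariant space of smooth vectors, so $\Delta_{a,\mu}=d\pi_{-s}(C_s)$ is essentially self-adjoint on it. By \eqref{eq:Casimir} it acts on $\Pi'_{\kappa,\nu_k}$ by $k(k+a-1)-\omega_\kappa$, and on $\tau_{\kappa,it}$ by $-t^2-\frac14(1-a)^2-\omega_\kappa$. Since $\mu\in\Sigma$ and $\omega_\kappa\geq\omega_\mu=0$, the claim follows from Theorem~\ref{thm:C}.
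\end{proof}

\section{Existence and uniqueness}\label{sec:Uniqueness}

In this section we prove Theorem~\ref{thm:A}~(2) and Theorem~\ref{thm:B}~(1). Let $s>\frac12$ be arbitrary, $\nu=s-\frac12$ and $a=1-2\nu$.

\subsection{Fourier transform of the boundary value problem}

Let $u\in\dot H^s(\RR^n,V)$. For almost every $\zeta'$ the function $\widehat u(\zeta',\cdot)$ is integrable, so
$$ v_{\zeta'}(x_n)=(2\pi)^{-\frac12}\int_\RR e^{ix_n\zeta_n}\widehat u(\zeta)\,d\zeta_n $$
is bounded and continuous. With $\vartheta=x_n\partial_n$, problem \eqref{eq:BVP} says that for almost every $\zeta'$
\begin{equation}\label{eq:ODE}
 \Big(\vartheta^2-2\nu\vartheta-\sum_\kappa\omega_\kappa\pr_\kappa-2ix_n\sum_{j<n}\zeta_jM_{jn}-x_n^2|\zeta'|^2\Big)v_{\zeta'}=0\quad\text{in }\mathcal D'(\RR),
\end{equation}
and $\pr_\mu v_{\zeta'}(0)=\widehat f(\zeta')$. For $s<\rho$ this is equivalent to the equation in distributions on $\RR^n$. For $s\geq\rho$ it is our definition of \eqref{eq:BVP}.

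\subsection{Existence}

Since $c_\mu(\nu)>0$, the element $u=Q_{\mu,0}f\in\dot H^s$ is defined, and $R_0u=f$ by \eqref{eq:RQ}. For this $u$ we have $v_{\zeta'}(x_n)=c_\mu(\nu)^{-1}\Psi_\nu(x_n\zeta')\widehat f(\zeta')$. By equivariance and \eqref{eq:Casimir}, $\Delta_{a,\mu}P_{\mu,\nu}\phi=0$ on $\{x_n\neq0\}$ for all Schwartz $\phi$. Hence $\Psi_\nu(x_n\zeta')|_{W_\mu}$ solves \eqref{eq:ODE} for $x_n\neq0$.

A bounded solution on $\RR\setminus\{0\}$ is a solution on $\RR$. Indeed, the operator is a polynomial in $x_n$ and $\vartheta$. Its transpose, applied to a test function cut off to $|x_n|<\varepsilon$, therefore has $L^1$-norm $O(\varepsilon)$.

\subsection{Uniqueness}

Let $u$ solve \eqref{eq:BVP} with $f=0$. By reflection it suffices to show that $v_{\zeta'}=0$ on $(0,\infty)$ for almost every $\zeta'$. The system \eqref{eq:ODE} has a regular singularity at $0$. Its exponents are the roots of
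$$ z(z-2\nu)=\omega_\kappa\qquad(\kappa\prec\mu), $$
so they are real and lie outside $(0,2\nu)$. A non-zero solution has a leading term $x_n^z(\log x_n)^lv_0$, where $v_0\neq0$ and $z(z-2\nu)v_0=\sum_\kappa\omega_\kappa\pr_\kappa v_0$. Boundedness gives $z\geq0$. If $z=0$, then $l=0$ and $v_0=v_{\zeta'}(0)\in W_\mu$, because $\omega_\kappa>0$ for $\kappa\neq\mu$. This contradicts the boundary condition. Hence $z\geq2\nu$. Since $v_{\zeta'}$ is bounded and $2s=2\nu+1$,
$$ N(\zeta')=\int_0^\infty x_n^{-2s}|v_{\zeta'}(x_n)|^2\,dx_n<\infty. $$

For $R>0$ let $F\in L^2(\HH^n,V;dx)$ have partial Fourier transform $x_n^{-s}v_{\zeta'}(x_n)$ where $|\zeta'|+N(\zeta')\leq R$, and $0$ elsewhere. By \eqref{eq:Casimir} and \eqref{eq:ODE}, $d\pi_0(C_s)F=0$ in distributions. As $C_s$ is essentially self-adjoint on $C_c^\infty(\HH^n,V)$, the function $F$ lies in the kernel of its closure. By Fact~\ref{fct:Camporesi} this closure has no eigenvalues. So $F=0$ for every $R$, as required.\qed

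\section{Dirichlet-to-Neumann map}\label{sec:DtoN}

We prove Theorem~\ref{thm:D}. Let $\psi_\nu=\pr_\mu\Psi_\nu|_{W_\mu}$. For $r>0$ and $\theta\in S^{n-2}$ put
$$ \Theta_\nu(r,\theta)=r^{2N-2\nu}(r^{-1}\partial_r)^N\psi_\nu(r\theta). $$
The expression under the limit in Theorem~\ref{thm:D} has Fourier transform
$$ c_\mu(\nu)^{-1}|\zeta'|^{2\nu}\,\Theta_\nu\big(x_n|\zeta'|,\zeta'/|\zeta'|\big)\widehat f(\zeta'). $$
By dominated convergence it suffices to show that $\Theta_\nu$ is bounded for $r\geq1$ and that, uniformly in $\theta$,
\begin{equation}\label{eq:Limit}
 \lim_{r\to0}\Theta_\nu(r,\theta)=\frac{(-2)^N\Gamma(N-\nu)}{4^\nu\,\Gamma(\nu)}\,c_\mu(\nu)A'_{\mu,\nu}(\theta).
\end{equation}

Let $d=|\mu|$. The function $q(x)=|x|^{2d}\pr_\mu\xi(r_x)|_{W_\mu}$ is a homogeneous polynomial of degree $2d$. Conjugation by $\xi(r_{e_n})$ shows that it is even in $x_n$. With $\lambda=\nu+d$ and the Bessel function $K_\lambda$,
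$$ \psi_\nu(\eta)=q(i\partial_\eta,1)\int_{\RR^{n-1}}\frac{e^{-iy\cdot\eta}\,dy}{(1+|y|^2)^{\lambda+\rho'}}=q(i\partial_\eta,1)\,\frac{2\pi^{\rho'}}{\Gamma(\lambda+\rho')}\Big(\frac{|\eta|}2\Big)^\lambda K_\lambda(|\eta|). $$
So $\Theta_\nu$ is holomorphic in $\Re\nu>0$ and decays exponentially as $r\to\infty$.

For $\nu\notin\ZZ$ the integral equals $h_1(|\eta|^2)+|\eta|^{2\lambda}h_2(|\eta|^2)$ with entire functions $h_1$ and $h_2$. Here
$$ h_2(0)|\eta|^{2\lambda}=\frac{\pi^{\rho'}\Gamma(-\lambda)}{4^\lambda\,\Gamma(\lambda+\rho')}|\eta|^{2\lambda}=\int_{\RR^{n-1}}|y|^{-2\lambda-2\rho'}e^{-iy\cdot\eta}\,dy, $$
the last integral being defined by analytic continuation. The polynomial $q(y,1)$ contains only even degrees, and its part of degree $2d$ is $q(y,0)$. Consequently
$$ \psi_\nu(r\theta)=H_1(r^2,\theta)+r^{2\nu}H_2(r^2,\theta) $$
with $H_1$ and $H_2$ entire in the first variable. The term $r^{2\nu}H_2(0,\theta)$ is the transform of $q(y,0)|y|^{-2\lambda-2\rho'}$, which is the kernel of $T'_{\mu,-\nu}$. Proposition~\ref{prop:FT} in dimension $n-1$ gives
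$$ H_2(0,\theta)=\gamma'_\mu(-\nu)A'_{\mu,\nu}(\theta)=\frac{\Gamma(-\nu)}{4^\nu\,\Gamma(\nu)}\,c_\mu(\nu)A'_{\mu,\nu}(\theta). $$
For $\Re\nu<N$ it follows that $\Theta_\nu(r,\theta)\to2^N\nu(\nu-1)\cdots(\nu-N+1)H_2(0,\theta)$, and this is \eqref{eq:Limit}. The convergence is locally uniform in $\{0<\Re\nu<N\}\setminus\ZZ$. Both $\Theta_\nu$ and the right side of \eqref{eq:Limit} are holomorphic in the whole strip. The maximum principle on small circles therefore extends \eqref{eq:Limit} to integer $\nu$.\qed

\appendix

\section{Poisson transform of constant tensors}\label{sec:Constant}

We prove Proposition~\ref{prop:FT}~(1) by a variant of the spectrum generating method of \cite{BOO96}. By analyticity we may take $\nu$ real and large. Put
$$ c=\int_{\RR^{n-1}}\calK_{\frac12-\nu}(y,1)\,dy,\qquad Y_j=\int_{\RR^{n-1}}y_j\calK_{\frac12-\nu}(y,1)\,dy\qquad(j<n). $$
The operator $c$ commutes with ${\rm O}(n-1)$, so $c=\sum_\kappa\tilde c_\kappa\pr_\kappa$ with scalars $\tilde c_\kappa$.

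\subsection{Dependence on $\kappa$}

Integrate over $\{x_n=1\}$ both \eqref{eq:DK} with $\lambda=\frac32-\nu$ and the identity $(x_n\partial_j-x_j\partial_n)\calK_{\frac12-\nu}=[M_{jn},\calK_{\frac12-\nu}]$. This gives
\begin{equation}\label{eq:Y}
 (1-\nu-\rho')Y_j+\sum_{i<n}Y_iM_{ij}=cM_{jn},\qquad(2\nu-1)Y_j=[M_{jn},c].
\end{equation}
The blocks $X_j=\pr_{\kappa'}M_{jn}\pr_\kappa$ define an ${\rm O}(n-1)$-map $\CC^{n-1}\otimes W_\kappa\to W_{\kappa'}$. They therefore vanish unless $\kappa$ and $\kappa'$ differ by one box. Suppose they do not vanish and $\kappa'=\kappa\cup\{(l,m)\}$, and write $h=h_{lm}$. From
$$ [\Omega,M_{jn}]=(n-2)M_{jn}-2\sum_{i<n}M_{in}M_{ij},\qquad\Omega_{\kappa'}-\Omega_\kappa=2h $$
we get $\sum_{i<n}X_iM_{ij}=(\rho-1-h)X_j$. The corresponding block of \eqref{eq:Y} then reads $(\frac12-\nu-h)(\tilde c_\kappa-\tilde c_{\kappa'})=(2\nu-1)\tilde c_{\kappa'}$, that is,
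$$ \tilde c_\kappa=\frac{h-(\nu-\frac12)}{h+(\nu-\frac12)}\,\tilde c_{\kappa'}. $$
The numbers $\alpha_\kappa(\nu-\frac12)$ satisfy the same relation. Since $V$ is irreducible and the $M_{jn}$ are skew-adjoint, such pairs $(\kappa,\kappa')$ connect all types in $V$. So it suffices to verify $\tilde c_\kappa=c_\kappa(\nu)$ for a single $\kappa$ and generic $\nu$.

\subsection{Normalization}

Let $z_l=(e_{2l-1}+ie_{2l})/\sqrt2$. Realize $V$ as the ${\rm O}(n)$-module generated by the unit highest weight vector
$$ v=\bigotimes_{l=1}^p(z_1\wedge\dots\wedge z_l)^{\otimes(\mu_l-\mu_{l+1})}. $$
For $\theta\in S^{n-1}$ put $q_l=\theta_{2l+1}^2+\dots+\theta_n^2$. Then $\det(\langle r_\theta z_i,z_j\rangle)_{i,j\leq l}=q_l$. Under the uniform probability measure on $S^{n-1}$, the ratios $q_l/q_{l-1}$ with $l\leq m<\rho$ and the direction of $(\theta_{2m+1},\dots,\theta_n)$ are independent. The mean of $(q_l/q_{l-1})^z$ is $\frac{\rho-l}{\rho-l+z}$.

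If $2p<n$, then $v\in W_\mu$ and $\langle\xi(r_\theta)v,v\rangle=\prod_{l\leq p}(q_l/q_{l-1})^{\mu_l}$. So \eqref{eq:Sphere} gives
$$ \tilde c_\mu=\frac{\pi^\rho}{\Gamma(\rho)}\cdot\prod_{l=1}^p\frac{\rho-l}{\rho'+\nu+\mu_l-l}\cdot\frac{\Gamma(\nu)\Gamma(\rho-p)}{\sqrt\pi\,\Gamma(\rho'+\nu-p)}=c_\mu(\nu), $$
where the last factor is the mean of $(\theta_n^2/q_p)^{\nu-\frac12}$.

If $2p=n$, then $v\in W_{\kappa^0}\oplus W_{\kappa^1}$ with $\kappa^\epsilon=(\mu_1,\dots,\mu_{p-1},\epsilon)$. Since $h_{p1}=0$, we have $\tilde c_{\kappa^1}=-\tilde c_{\kappa^0}$. Hence $c\,\xi(r_{e_n})v=(-1)^{\mu_p}\tilde c_{\kappa^0}v$. The reflection $r_{e_n}$ replaces $z_p$ by $\overline z_p$, which changes the $p\times p$ determinant above into $-(\theta_{n-1}-i\theta_n)^2$. Writing $\theta_{n-1}+i\theta_n=\sqrt{q_{p-1}}\,e^{i\varphi}$, we obtain
$$ \langle\xi(r_\theta r_{e_n})v,v\rangle=(-1)^{\mu_p}e^{-2i\mu_p\varphi}\prod_{l<p}(q_l/q_{l-1})^{\mu_l}. $$
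Cauchy's beta integral gives
$$ \frac1{2\pi}\int_0^{2\pi}|\sin\varphi|^{2\nu-1}e^{-2im\varphi}\,d\varphi=\frac{\Gamma(\nu)\prod_{l=1}^m(l-\frac12-\nu)}{\sqrt\pi\,\Gamma(\nu+\frac12+m)}. $$
Therefore
$$ \tilde c_{\kappa^0}=\frac{\pi^{\rho'}\Gamma(\nu)\prod_{l=1}^{\mu_p}(l-\frac12-\nu)}{\Gamma(\nu+\frac12+\mu_p)\prod_{l<p}(\rho'+\nu+\mu_l-l)}=c_{\kappa^0}(\nu), $$
which completes the proof.\qed

\end{document}
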